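\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}

\title[Sharp Harnack inequalities for nonlocal systems]{Sharp componentwise Harnack inequalities and traveling waves for nonlocal diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a componentwise Harnack inequality for irreducible cooperative nonlocal diffusion systems on $\R$ and determine its optimal exponents. For constant diffusion rates we also find the optimal exponents in the $\ell^1$-norm inequality of Chen and Wu, with an arbitrary coupling matrix. Only a one-sided differential inequality is needed, and the kernels may be distinct, asymmetric, singular or heavy-tailed. As an application, we give a necessary and sufficient condition for a non-cooperative network epidemic model to have a traveling wave of a given speed. It requires no saturation of the incidence and no symmetry or decay of the kernels. For rank-one transmission, and under an explicit bound on the dispersal of susceptibles, we show that the wave is unique up to translation, also at the minimal speed.
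\end{abstract}

\maketitle

\section{Introduction}

For irreducible cooperative systems with local diffusion, the Harnack inequality compares any component at one point with any other component at a nearby point \cite{AGM,FP}; see \cite{CM} for operators that also have a jump part. Such estimates underlie the theory of non-cooperative traveling waves in \cite{Gir,LWZ}. For convolution operators, scalar inequalities are found in \cite{Cov,CH,ZLW}.

Chen and Wu \cite[Theorem 1]{CW} recently treated nonlocal systems of any size and with any coupling. Their estimate controls the $\ell^1$-norm of a solution, with an unspecified exponent, but not the individual components. They used it to find the minimal wave speed of a network epidemic model with saturated incidence and one even, thin-tailed kernel. Here we obtain control of each component, identify the best exponents, and remove these restrictions from the wave problem.

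Let $c\in\R$, let $J_1,\dots,J_n$ be Borel probability measures on $\R$, and write $J_i*w(s)=\int w(s-y)J_i(dy)$. Our standing assumption is
\begin{enumerate}
\item[(J)] if $c\ne0$, then $J_i(\{y:cy<0\})>0$ for each $i$; if $c=0$, then each $J_i$ has a density that is bounded below by a positive constant near $0$.
\end{enumerate}
The kernels of \cite{CW} satisfy (J) for every $c$, and nearest-neighbor lattice kernels satisfy it for $c\neq0$. Given a real $n\times n$ matrix $P$ and continuous coefficients with $0<\underline d_i\le d_i(s)\le\overline d_i$, we consider
\begin{equation}\label{ineq}
cp_i'\ge d_i(s)\,(J_i*p_i-p_i)+(Pp)_i\quad\text{on }\R,\qquad i=1,\dots,n.
\end{equation}
A \emph{solution} of \eqref{ineq} is a continuous function $p:\R\to[0,\infty)^n$, not identically zero, and of class $C^1$ if $c\ne0$. We set
\[
\bar p(s)=\int_s^{s+1}p(t)\,dt,\qquad \tilde p=p\ \text{ if }c\ne0,\qquad \tilde p=\bar p\ \text{ if }c=0 .
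\]

\begin{theorem}[Componentwise Harnack inequality]\label{T1}
Assume {\rm(J)}. There are $C,M>0$, depending only on $c$, $P$ and the $J_i,\underline d_i,\overline d_i$, such that every solution of \eqref{ineq} satisfies the following for all $s,r\in\R$ and all $i,j$.
\begin{enumerate}[(a)]
\item $|\tilde p(s+r)|_1\le Ce^{M|r|}|\tilde p(s)|_1$.
\item If $P$ is essentially nonnegative, then $\tilde p_i(s+r)\le Ce^{M|r|}\tilde p_i(s)$.
\item If $P$ is essentially nonnegative and irreducible, then $\tilde p_j(s+r)\le Ce^{M|r|}p_i(s)$.
\item Suppose that $c\neq0$ and that $p$ also satisfies the reverse of \eqref{ineq} with a matrix $P_2$ in place of $P$. Then $|p'|_1\le C'|p|_1$ if the kernels coincide, and $|p_i'|\le C'p_i$ in the situation of {\rm(c)}. Here $C'$ depends in addition on $P_2$.
\end{enumerate}
\end{theorem}

The first half of (d) contains \cite[Theorem 1]{CW}. To describe the best exponents, put
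\begin{gather*}
m_i(\lambda)=\int e^{-\lambda y}J_i(dy)-1\in(-1,\infty],\qquad
H_{\lambda,c}=\operatorname{diag}\big(\min\{\underline d_im_i(\lambda),\overline d_im_i(\lambda)\}\big)-c\lambda I_n,\\
\I=\{\lambda\in\R:\ (H_{\lambda,c}+P)\psi\le0\text{ for some }\psi\ge0,\ \psi\ne0\},
\end{gather*}
with the convention $\infty\cdot0=0$. Thus $\lambda\in\I$ exactly when some $e^{\lambda s}\psi$ solves \eqref{ineq} for some admissible constants $d_i$. The set $\I$ is compact, and we write $\lambda_-=\min\I$ and $\lambda_+=\max\I$ when it is nonempty. Some statements use the condition
\begin{enumerate}
\item[(J1)] $\int e^{\lambda|y|}J_i(dy)<\infty$ for every $\lambda>0$ and every $i$.
\end{enumerate}

\begin{theorem}[Optimal exponents]\label{T2}
Assume {\rm(J)} and one of the following:
\begin{enumerate}[(i)]
\item $\underline d_i=\overline d_i$ for all $i$, while $c$ and $P$ are arbitrary;
\item $c\ne0$, and $P$ is essentially nonnegative and irreducible.
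\end{enumerate}
If \eqref{ineq} has a solution, then $\I\ne\emptyset$. Moreover, the following hold for all $s\in\R$ and $r\ge0$, with constants independent of the solution.
\begin{enumerate}[(a)]
\item For every $\varepsilon>0$,
\[
C_\varepsilon^{-1}e^{(\lambda_--\varepsilon)r}\le\frac{|\tilde p(s+r)|_1}{|\tilde p(s)|_1}\le C_\varepsilon e^{(\lambda_++\varepsilon)r}.
\]
\item If $P$ is essentially nonnegative and irreducible and {\rm(J1)} holds, then for all $i,j$,
\[
C^{-1}e^{\lambda_-r}\le\frac{\tilde p_i(s+r)}{\tilde p_j(s)}\le Ce^{\lambda_+r}.
\]
\end{enumerate}
\end{theorem}

Both exponents are attained by exponential solutions. Remark \ref{sharp} shows that the structural hypotheses in Theorem \ref{T1}, and (J1) in Theorem \ref{T2}(b), cannot be dropped. We do not determine the exponents when the $d_i$ vary and (ii) fails. Theorem \ref{T2} is related in spirit to the Choquet--Deny description of harmonic functions of Markov additive processes (see, e.g., \cite{IR}), but it concerns inequalities and needs no positivity of the coupling in case (i).

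We apply these estimates to the model of \cite{CW}, a nonlocal version of the one in \cite{LWZ}, and allow each compartment its own kernel:
\begin{equation}\label{model}
u_t=\A_0u+\delta(K-u)-uG_0(v),\qquad v_t=\A v+uG(v)+\M v .
\end{equation}
Here $\A_iw=d_i(J_i*w-w)$ for $0\le i\le n$, $\A v=(\A_iv_i)_{i=1}^n$, and $d_i,\delta,K$ are positive constants. The transfer matrix $\M$ is essentially nonnegative, and
\[
G=(G_1,\dots,G_n),\qquad G_i(v)=\sum_{j=1}^ng_{ij}(v_j),\qquad G_0=\sum_{i=1}^nG_i .
\]
We always assume
\begin{enumerate}
\item[(C)] each $g_{ij}\in C^2([0,\infty))$ is concave and nondecreasing with $g_{ij}(0)=0$; the matrix $B=[g_{ij}'(0)]$ is nonzero; and $P_0:=KB+\M$ is irreducible.
\end{enumerate}
The condition $B\neq0$ only says that some transmission takes place. For \eqref{model}, the conditions (J) and (J1) refer to $J_0,\dots,J_n$, and $H_{\lambda,c}$, $\I$, $\lambda_\pm$ are formed with $P=P_0$ and the constants $d_1,\dots,d_n$.

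\subsection{Notation}
Inequalities between vectors or matrices are entrywise. We write $|\cdot|_1$ for the $\ell^1$-norm, $1_n=(1,\dots,1)^\top$, and $\Lambda_1(X)$ for the largest real part of an eigenvalue of $X$. A matrix is essentially nonnegative if its off-diagonal entries are nonnegative. Perron vectors have $\ell^1$-norm one. The constant $C$ may change from line to line.

\subsection{Existence and uniqueness of traveling waves}

\begin{definition}
A traveling wave of \eqref{model} with speed $c$ is a bounded, continuous, positive solution $(U,V)$, of class $C^1$ if $c\ne0$, of
\begin{equation}\label{tw}
cU'=\A_0U+\delta(K-U)-UG_0(V),\qquad cV'=\A V+UG(V)+\M V\quad\text{on }\R,
\end{equation}
such that $(U,V)(-\infty)=(K,0)$ and every component has positive lower limit at $+\infty$.
\end{definition}

Let $\mu(\lambda)=\Lambda_1(H_{\lambda,0}+P_0)$, with $\mu(\lambda)=\infty$ if $m_i(\lambda)=\infty$ for some $i\ge1$, and set
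\[
c^*=\inf_{\lambda>0}\frac{\mu(\lambda)}{\lambda}.
\]

\begin{theorem}\label{T3}
Let $c\in\R$, and assume {\rm(C)} and {\rm(J)}. Then \eqref{model} has a traveling wave with speed $c$ if and only if
\[
\Lambda_1(\M)<0<\Lambda_1(P_0)\qquad\text{and}\qquad c\ge c^* .
\]
\end{theorem}

In \cite[Theorem 2]{CW}, existence is proved for bounded $g_{ij}$ and a common even kernel satisfying (J1). Theorem \ref{T3} includes mass action, $g_{ij}(\xi)=\beta_{ij}\xi$. It settles the case $\Lambda_1(P_0)=0$ and shows that the hypothesis $\Lambda_1(\M)<0$ of \cite{CW} is necessary. It also covers asymmetric kernels, for which $c^*$ may be zero or negative, and heavy tails, for which $c^*$ may be infinite. Earlier wave results for lattice or nonlocal models with one infected class include \cite{CGH,ZWL,YLW}.

For uniqueness we assume that the transmission has rank one:
\begin{enumerate}
\item[(R)] $g_{ij}=b_ih_j$, where the constants $b_i\ge0$ satisfy $\sum_ib_i=1$.
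\end{enumerate}
This holds for SIR, SEIR and staged-progression models. We write $\lambda_c=\lambda_-$; under (J1) this is the smallest positive root of $\mu(\lambda)=c\lambda$.

\begin{theorem}\label{T4}
Assume {\rm(C)}, {\rm(J)}, {\rm(J1)}, {\rm(R)} and $\Lambda_1(\M)<0<\Lambda_1(P_0)$. Let $c\ge c^*$ and $c\ne0$. If
\begin{equation}\label{ucond}
d_0m_0(\lambda_c)\le c\lambda_c+2\delta,
\end{equation}
then the traveling wave with speed $c$ is unique up to translation.
\end{theorem}

Suppose that there is one even kernel, as in \cite{CW}, and that $d_0\le\min_{i\ge1}d_i$. Then $m_0\ge0$ and $\mu\ge d_0m_0+\Lambda_1(P_0)$. So $c^*>0$, and \eqref{ucond} holds for \emph{every} $c\ge c^*$. For arbitrary rates and kernels it holds for all large $c$, since $\lambda_c\to0$ as $c\to\infty$. We do not know whether (R) or \eqref{ucond} can be removed.

The proof of Theorem \ref{T4} uses a weighted relative entropy. Guo and Shimojo \cite{GS} used such a functional to prove stability of waves in non-cooperative systems with equal diffusivities, for perturbations of finite entropy. We adapt it to networks with unequal rates and kernels, and we use a limit in the weight to compare two arbitrary waves.

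Section \ref{S2} proves Theorems \ref{T1} and \ref{T2}. Section \ref{S3} proves Theorem \ref{T3}, and Section \ref{S4} proves Theorem \ref{T4}.

\section{Linear theory and componentwise Harnack estimates}\label{S2}

For $A>0$ define a positive measure of mass $1/A$ by
\[
\nu_A=|c|^{-1}e^{-At/c}\,\mathbf 1_{\{t/c>0\}}\,dt\ \ \text{ if }c\ne0,\qquad \nu_A=A^{-1}\delta_0\ \ \text{ if }c=0 .
\]
Variation of constants gives
\begin{equation}\label{res}
w\ge0,\quad cw'+Aw\ge f\ge0\quad\Longrightarrow\quad w\ge\nu_A*f .
\end{equation}
Also, a bounded solution of $cw'+Aw=f$ with $f$ bounded equals $\nu_A*f$.

\subsection{The Harnack inequality}
The first lemma follows the iteration of local integral bounds used for scalar equations in \cite{Cov,CH}.

\begin{lemma}\label{scalar}
Let $w\ge0$ be continuous with $w\ge\gamma\mathbf 1_{[-\rho,\rho]}*w$, where $\gamma,\rho>0$. Then
\[
\bar w\le Cw,\qquad \bar w(s+r)\le Ce^{M|r|}\bar w(s),
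\]
with $C,M$ depending only on $\gamma,\rho$. If moreover $c\ne0$ and $cw'+Aw\ge0$, then $w\le C\bar w$, where $C$ now depends also on $A/|c|$.
\end{lemma}

\begin{proof}
A sufficiently high convolution power of $\mathbf 1_{[-\rho,\rho]}$ is bounded below on $[-2,2]$. Hence $w(t)\ge\gamma_1\int_{t-2}^{t+2}w$ for some $\gamma_1\in(0,1)$, which gives the first bound. Integrating over $t\in[s,s+1]$ gives $\bar w(s)\ge\gamma_1\bar w(s+r)$ for $|r|\le1$, and iteration gives the second bound. Finally, $e^{As/c}w$ is monotone. So $w(s)\le e^{A/|c|}\bar w(s)$ if $c>0$, and $w(s)\le e^{A/|c|}\bar w(s-1)$ if $c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A=\max_i\overline d_i+\sum_{i,j}|P_{ij}|$ and $d=\min_i\underline d_i$. We claim that there are $\gamma,\rho>0$ with
\begin{equation}\label{minor}
d\,\nu_A*J_i\ge\gamma\mathbf 1_{[-\rho,\rho]}\,dt\quad\text{for all }i .
\end{equation}
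For $c=0$ this is (J). For $c>0$, choose $0<\rho<R$ with $J_i([-R,-\rho])>0$ for all $i$. On $[-\rho,\rho]$ the density of $\nu_A*J_i$ is at least $c^{-1}e^{-A(R+\rho)/c}J_i([-R,-\rho])$. The case $c<0$ is symmetric.

(a) Summing \eqref{ineq}, we see that $z=|p|_1$ satisfies $cz'+Az\ge d\sum_iJ_i*p_i$. By \eqref{res} and \eqref{minor}, Lemma \ref{scalar} applies to $z$.

(b) Now $cp_i'+Ap_i\ge dJ_i*p_i$, so Lemma \ref{scalar} applies to each $p_i$. We record that
\begin{equation}\label{avg}
\bar p_i\le Cp_i\ \text{ for every }c,\qquad p_i\le C\bar p_i\ \text{ if }c\ne0 .
\end{equation}

(c) If $i\ne j$ and $P_{ij}>0$, then $cp_i'+Ap_i\ge P_{ij}p_j$, so $p_i\ge P_{ij}\,\nu_A*p_j$. Averaging and using Lemma \ref{scalar} for $p_j$, we get
\[
\bar p_i\ge P_{ij}\,\nu_A([-1,1])\,C^{-1}e^{-M}\bar p_j .
\]
By irreducibility, $\bar p_j\le C\bar p_i$ for all $i,j$. Combine this with (b) and \eqref{avg}.

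(d) In the first case let $w=z$ and let $J$ be the common kernel. In the second let $w=p_i$ and $J=J_i$. Integrating $cw'+Aw\ge dJ*w$ over $[s,s+1]$ and using Lemma \ref{scalar} gives $J*\bar w\le Cw$. Since $w\le C\bar w$, we obtain $J*w\le Cw$. The two-sided inequality gives $|p_i'|\le C(J_i*p_i+|p|_1)$. Summing over $i$ proves the first assertion, and (c) gives the second.
\end{proof}

\subsection{Exponential solutions and optimal exponents}
By Theorem \ref{T1}(a), $\I\subset[-M,M]$. To see that $\I$ is closed, take $\lambda_k\to\lambda$ in $\I$, with unit vectors $\psi^k\to\psi$. Pass to the limit in the $i$-th inequality, using Fatou's lemma if $\psi_i>0$ and the bound $m_i\ge-1$ if $\psi_i=0$.

The next lemma is the main step. It uses the logarithmic rescaling of geometric optics \cite{ES}. The inequality is required only on long intervals, which will matter for the nonlinear problem.

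\begin{lemma}\label{slope}
Assume {\rm(J)}, and {\rm(i)} or {\rm(ii)} of Theorem \ref{T2}. Let $L_k\to\infty$, and let $p^k\in C^1(\R;[0,\infty)^n)$ satisfy \eqref{ineq} on $[0,L_k]$. In case {\rm(i)} the matrix $P$ may be replaced by $P^k\to P$; in case {\rm(ii)} the coefficients $d_i(s)$ may depend on $k$. Suppose that $z_k=|p^k|_1$ satisfies
\[
0<z_k(s+r)\le Ce^{M|r|}z_k(s)\qquad(s,r\in\R),
\]
and in case {\rm(ii)} also $z_k\le Cp^k_i$ for all $i$, with $C,M$ independent of $k$. Then $\I\ne\emptyset$, and every limit point of $L_k^{-1}\log\big(z_k(L_k)/z_k(0)\big)$ lies in $[\lambda_-,\lambda_+]$.
\end{lemma}

\begin{proof}
The functions $h_k(t)=L_k^{-1}\log\big(z_k(L_kt)/z_k(0)\big)$ satisfy $|h_k(t)-h_k(t')|\le M|t-t'|+o(1)$. Every subsequence therefore has a further subsequence converging uniformly on $[0,1]$ to a Lipschitz function $h$. Since $h(1)=\int_0^1h'$, it suffices to show that $\lambda:=h'(t_0)\in\I$ whenever $h$ is differentiable at $t_0\in(0,1)$.

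For $R\ge1$, let $H^R$ be the matrix $H_{\lambda,c}$ with $m_i(\lambda)$ replaced by
\[
m_i^R=\int_{[-R,R]}e^{-\lambda y-|y|/R}J_i(dy)-1 .
\]
We shall find $\psi\ge0$ with $|\psi|_1=1$ and
\begin{equation}\label{goal}
(H^R+P)\psi\le\frac{|c|}{R}\,\psi .
\end{equation}
As $m_i^R\uparrow m_i(\lambda)$, letting $R\to\infty$ as in the proof that $\I$ is closed then gives $\lambda\in\I$.

Choose $\tau>0$ with $[t_0-\tau,t_0+\tau]\subset(0,1)$ and $|h(t_0\pm\tau)-h(t_0)\mp\lambda\tau|\le\tau/(2R)$. Put
\[
s_k=t_0L_k,\qquad S_k=[s_k-\tau L_k,s_k+\tau L_k],\qquad \omega(s)=R^{-1}\sqrt{1+(s-s_k)^2}.
\]
Then $|\omega'|\le1/R$. Uniformly for $s$ within distance $R$ of an endpoint of $S_k$,
\begin{equation}\label{ends}
\Big|\log\frac{e^{-\lambda s}z_k(s)}{e^{-\lambda s_k}z_k(s_k)}\Big|\le\frac{\tau L_k}{2R}+o(L_k),\qquad\omega(s)=\frac{\tau L_k}{R}+O(1).
\end{equation}

\emph{Case (i).} Let $w=e^{-\lambda s-\omega}$ and $a^k=\int_{S_k}wp^k\,ds$. The hypothesis on $z_k$ gives $|a^k|_1\ge C^{-1}(wz_k)(s_k)$. By \eqref{ends}, $wz_k=o(|a^k|_1)$ within distance $R$ of the endpoints. Integration by parts yields
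\[
\int_{S_k}w\,c(p_i^k)'\,ds\le\Big(c\lambda+\frac{|c|}R\Big)a_i^k+o(|a^k|_1).
\]
Since $w(s+y)\ge e^{-\lambda y-|y|/R}w(s)$, we also have
\[
\int_{S_k}w\,J_i*p_i^k\,ds\ge(m_i^R+1)a_i^k-o(|a^k|_1).
\]
Multiply \eqref{ineq} by $w$ and integrate over $S_k$. It follows that any limit point $\psi$ of $a^k/|a^k|_1$ satisfies \eqref{goal}.

\emph{Case (ii).} Let $\psi>0$ be the right Perron vector of $H^R+P$. Minimize $e^{-\lambda s+\omega(s)}p_i^k(s)/\psi_i$ over all $i$ and all $s\in S_k$. By \eqref{ends} and $z_k\le Cp_i^k$, for large $k$ the minimum is attained at some $(i,s)$ with $s$ at distance more than $R$ from the endpoints. At that point,
\[
\Big|\frac{(p_i^k)'}{p_i^k}-\lambda\Big|\le\frac1R,\qquad
\frac{p_j^k}{p_i^k}\ge\frac{\psi_j}{\psi_i},\qquad
\frac{p_i^k(s-y)}{p_i^k(s)}\ge e^{-\lambda y-|y|/R}\quad(|y|\le R).
\]
Inserting these bounds in \eqref{ineq} gives the $i$-th row of \eqref{goal}. Since $\psi$ is a positive eigenvector, all rows hold.
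\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (i), $\bar p$ is a $C^1$ solution of \eqref{ineq}. By Lemma \ref{scalar}, it is comparable with $\tilde p$ in norm, and componentwise in the situation of (b). So we replace $p$ by $\bar p$ in case (i). Theorem \ref{T1} then supplies the hypotheses of Lemma \ref{slope} in both cases, and $\I\ne\emptyset$.

(a) For each $\varepsilon>0$ there is an $L>0$ such that
\[
e^{(\lambda_--\varepsilon)L}\le\frac{|p(s+L)|_1}{|p(s)|_1}\le e^{(\lambda_++\varepsilon)L}
\]
for all solutions and all $s$. Otherwise translates of counterexamples with $L=k$ would contradict Lemma \ref{slope}. Iterate this bound, and use Theorem \ref{T1}(a) on the remaining interval of length less than $L$.

(b) Let $\kappa(\lambda)=\Lambda_1(H_{\lambda,c}+P)$, with right Perron vector $\psi^\lambda$. Then $\kappa>0$ on $(\lambda_+,\infty)$. Put $\lambda'=\lambda_++1$, and choose $\alpha>0$ with $\psi^\lambda\ge\alpha1_n$ for all $\lambda\in[\lambda_+,\lambda']$. Fix $R>0$ so large that
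\[
2\overline d_i\int_{\{y<-R\}}e^{-\lambda'y}J_i(dy)<\alpha\kappa(\lambda')\quad\text{for all }i .
\]
For $\lambda\in(\lambda_+,\lambda')$ define
\[
\phi(s)=\big(e^{\lambda s}\psi^\lambda+e^{\lambda's}\psi^{\lambda'}\big)\mathbf 1_{\{s\le R\}} .
\]
The part that has been cut off is at most $2e^{\lambda's}$ in each component. Hence, for $s\le0$,
\begin{equation}\label{sub}
d_i(s)(J_i*\phi_i-\phi_i)+(P\phi)_i-c\phi_i'\ge e^{\lambda's}\Big(\alpha\kappa(\lambda')-2\overline d_i\int_{\{y<-R\}}e^{-\lambda'y}J_i(dy)\Big)>0 .
\end{equation}

Normalize $|p(0)|_1=1$. By (a) and Theorem \ref{T1}(c), $p_i/\phi_i\to\infty$ as $s\to-\infty$. So $\sigma=\min_i\min_{s\le R}p_i/\phi_i$ is attained, and $p\ge\sigma\phi$ on $\R$. If it were attained at some $s\le0$, then $p_i=\sigma\phi_i$ and $p_i'=\sigma\phi_i'$ there, and \eqref{sub} would contradict \eqref{ineq}. It is therefore attained in $[0,R]$. There Theorem \ref{T1}(c) gives $\sigma\ge C^{-1}$, with $C$ independent of $\lambda$ and $p$.

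Letting $\lambda\downarrow\lambda_+$, we get $p_j(-r)\ge C^{-1}\alpha e^{-\lambda_+r}|p(0)|_1$ for $r\ge0$. After a translation this is the upper bound. The lower bound follows by the reflection $s\mapsto-s$.
\end{proof}

\begin{remark}\label{sharp}
In these examples all $d_i=1$.
\begin{enumerate}[1.]
\item Let $n=1$, $c\ne0$ and $J(\{cy<0\})=0$. Then $e^{tcs}$ solves \eqref{ineq} for all large $t$, so Theorem \ref{T1}(a) fails. Thus (J) is optimal for $c\neq0$.
\item The function $p=(1+\varepsilon+\sin s,1)$ solves \eqref{ineq} with $P=-(|c|+3)1_21_2^\top$ for all $\varepsilon\in(0,1)$. So Theorem \ref{T1}(b) fails for general $P$. The constant $p=(\varepsilon,1)$ with $P=0$ shows that (c) needs irreducibility.
\item Let $c=0$, $n=1$, $P=-1$, and let $J$ have a bounded density. Then $1+f$ solves \eqref{ineq} for every continuous $f\ge0$ with $\|J\|_\infty\|f\|_{L^1}\le1$. So the averaging at $c=0$ is necessary.
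\item Let $n=c=1$, $P=-2$ and $J=p=1/(\pi(1+s^2))$. Since $J*p\le2p$ and $|p'|\le p$, this $p$ solves \eqref{ineq}. Here $\I=\{0\}$ but $p(\pm\infty)=0$. So $\varepsilon$ cannot be removed for heavy tails.
\end{enumerate}
\end{remark}

\section{Existence of traveling waves}\label{S3}

Throughout this section (C) and (J) hold, and $z=|\bar V|_1$.

\subsection{Preliminary properties}
Suppose that $(U,V)$ is bounded, continuous and nonnegative, and solves the first equation of \eqref{tw}. With $A=d_0+\delta$ we have $K-U=\nu_A*\big(d_0J_0*(K-U)+UG_0(V)\big)$. Summing a Neumann series gives
\begin{equation}\label{green}
K-U=\mathcal G*\big(UG_0(V)\big),\qquad\mathcal G=\sum_{k\ge0}(d_0\nu_A*J_0)^{*k}*\nu_A ,
\end{equation}
where $\mathcal G$ is a positive measure of mass $1/\delta$. From this and \eqref{res},
\begin{equation}\label{Ubd}
\frac{\delta K}{d_0+\delta+\sup G_0(V)}\le U\le K .
\end{equation}
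We shall also use the following consequence of (C). If $(U,V)\to(K,0)$ uniformly on a sequence of intervals, then on these intervals
\begin{equation}\label{lin}
UG(V)+\M V\ge P^kV\quad\text{with}\quad P^k=(1-o(1))KB+\M\to P_0 .
\end{equation}

\begin{lemma}\label{MP}
Let $\Lambda_1(\M)<0$ and $q=-\M^{-1}1_n>0$. Let $W$ be bounded and continuous, and $C^1$ if $c\neq0$. If $cW'\le\A W+\M W+a1_n$ for a constant $a\ge0$, then $W\le aq$.
\end{lemma}

\begin{proof}
Let $\sigma=\max_i\sup W_i/q_i$. Choose $i$ and points $s_k$ with $W_i(s_k)\to\sigma q_i$ and $cW_i'(s_k)\to0$. In the limit, $0\le\sigma(\M q)_i+a=a-\sigma$.
\end{proof}

\begin{lemma}\label{speed}
Let $\Lambda_1(P_0)>0$. Then $0\notin\I$, and $c\ge c^*$ if and only if $\I$ contains a positive number. In that case $\lambda_->0$.
\end{lemma}

\begin{proof}
If $\psi\ge0$ is nonzero and $(H_{\lambda,c}+P_0)\psi\le0$, then $\psi>0$ by irreducibility, and so $m_1(\lambda),\dots,m_n(\lambda)$ are finite. By the Perron--Frobenius theorem, $\I=\{\lambda:\mu(\lambda)\le c\lambda\}$. In particular $0\notin\I$, and a positive element of $\I$ forces $c\ge c^*$.

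Conversely, let $c\ge c^*$. For $c'>c$ close to $c$, condition (J) holds with $c'$. So the sets $\{\lambda\ge0:\mu(\lambda)\le c'\lambda\}$ are compact, nonempty and nested. As $c'\downarrow c$ they have a common point, which is a positive element of $\I$.

Finally, the spectral bound of an essentially nonnegative matrix is a nondecreasing convex function of its diagonal \cite{Coh}. Hence $\mu$ is convex and $\I$ is an interval not containing $0$.
\end{proof}

\subsection{Nonexistence}

\begin{proposition}\label{nec}
If a traveling wave with speed $c$ exists, then $\Lambda_1(\M)<0<\Lambda_1(P_0)$ and $c\ge c^*$.
\end{proposition}

\begin{proof}
Write $\langle f\rangle=\lim T_k^{-1}\int_0^{T_k}f$, where $T_k\to\infty$ is chosen so that the finitely many averages below exist. For bounded $w$ we have $\langle\A_iw\rangle=0$ by dominated convergence, and the derivative terms in \eqref{tw} also average to zero. Define $\Theta_{ij}=\langle Ug_{ij}(V_j)\rangle/\langle V_j\rangle$. Then
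\[
(\M+\Theta)\langle V\rangle=0,\qquad\delta\langle K-U\rangle=\sum_{i,j}\Theta_{ij}\langle V_j\rangle .
\]
All components are bounded below on $[0,\infty)$, so $\Theta_{ij}>0$ exactly when $B_{ij}>0$. Thus $\M+\Theta$ is irreducible with $\Lambda_1(\M+\Theta)=0$, and $\langle K-U\rangle>0$. The last fact and $U\le K$ give $\langle UV_j\rangle<K\langle V_j\rangle$. Hence $\Theta_{ij}<KB_{ij}$ whenever $B_{ij}>0$. Strict monotonicity of the Perron root yields $\Lambda_1(\M)<0<\Lambda_1(P_0)$.

Since $V$ solves \eqref{ineq} with $P=\M$, Theorem \ref{T1}(a) gives $z(s+r)\le Ce^{M|r|}z(s)$. As $z(-\infty)=0$, we can choose $L_k\ge k$ with $z(-k-L_k)\le z(-k)$. By \eqref{lin}, Lemma \ref{slope} applies to $\bar V(\cdot-k-L_k)$ and gives $\I\neq\emptyset$ and $\lambda_+\ge0$. Now use Lemma \ref{speed}.
\end{proof}

\subsection{Existence}
Assume that $\Lambda_1(\M)<0<\Lambda_1(P_0)$ and $c\ge c^*$. By Lemma \ref{speed}, we may fix $\lambda>0$ and $\psi>0$ with $|\psi|_1=1$ and $(H_{\lambda,c}+P_0)\psi\le0$. Put $f(s)=\min\{e^{\lambda s},1\}\psi$. For $\theta\in[0,1]$, let $\mathcal S_\theta$ be the set of bounded, continuous, nonnegative solutions of
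\begin{equation}\label{forced}
cU'=\A_0U+\delta(K-U)-UG_0(V),\qquad cV'=\A V+UG(V)+\M V+\theta(f-V).
\end{equation}
The forcing takes the place of a subsolution, and it lets us treat all speeds at once. The next lemma takes the place of saturation.

\begin{lemma}\label{bound}
There is an $N>0$ such that $V\le N1_n$ on $\mathcal S_\theta$ for all $\theta\in[0,1]$. The same $N$ works for any continuous nonnegative functions $g_{ij}$.
\end{lemma}

\begin{proof}
Since $0\le U\le K$, the first equation gives $UG_0(V)\le(d_0+\delta)K-cU'$. If $c=0$, apply Lemma \ref{MP} to $V$. If $c\ne0$, average the second equation over $[s,s+1]$ to obtain
\[
c\bar V'\le\A\bar V+\M\bar V+\big((d_0+\delta+|c|)K+1\big)1_n .
\]
Lemma \ref{MP} bounds $\bar V$. Since $V$ satisfies \eqref{ineq} with $P=\M-I_n$, we have $V\le C\bar V$ by \eqref{avg}.
\end{proof}

By Lemma \ref{bound}, replacing $g_{ij}(\xi)$ by $g_{ij}(\min\{\xi,N\})$ does not change $\mathcal S_\theta$. We make this replacement for the rest of the section. The $g_{ij}$ are then bounded, Lipschitz, concave and nondecreasing.

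\begin{lemma}\label{fixed}
For $\theta\in(0,1]$ there is $(U,V)\in\mathcal S_\theta$ with $V\le e^{\lambda s}\psi$ and $V\not\equiv0$. Moreover, the elements of $\bigcup_{\theta\in[0,1]}\mathcal S_\theta$ have a common modulus of continuity.
\end{lemma}

\begin{proof}
Let $q'=(1+K\sup G_0)q$, so that $\M q'+KG(q')+\psi\le0$. Consider the closed convex set
\[
\Gamma=\big\{(U,V)\in C(\R;\R^{n+1}):\ 0\le U\le K,\ \ 0\le V\le e^{\lambda s}\psi,\ \ V\le q'\big\},
\]
with the topology of locally uniform convergence. We construct a continuous map $T:\Gamma\to\Gamma$ with equicontinuous image whose fixed points solve \eqref{forced}. The Schauder--Tychonoff theorem then gives a solution, and $V\not\equiv0$ because $\theta f>0$.

\emph{Case $c\ne0$.} Let $F_0$ and $F$ be the right-hand sides of \eqref{forced} plus $AU$ and $AV$, respectively. Take $A$ so large that $A+c\lambda>0$, $F_0$ is nondecreasing in $U$, and $F$ is nondecreasing in $(U,V)$. Using $KG(v)\le KBv$, we find on $\Gamma$ that
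\[
0\le F_0\le AK,\qquad0\le F\le Aq',\qquad F\le(A+c\lambda)e^{\lambda s}\psi .
\]
Hence $T(U,V)=\nu_A*(F_0,F)$ maps $\Gamma$ into itself. Its image is uniformly Lipschitz, and it is continuous by dominated convergence. Elements of $\mathcal S_\theta$ have uniformly bounded derivatives by \eqref{forced} and Lemma \ref{bound}.

\emph{Case $c=0$.} Let $D=\operatorname{diag}(d_1,\dots,d_n)$. Given $a\in[0,(d_0+\delta)K]$ and $b\in[0,\infty)^n$, consider the algebraic system
\begin{equation}\label{alg}
(d_0+\delta+G_0(v))u=a,\qquad\mathcal N(u,v):=(D+\theta I_n-\M)v-uG(v)=b
\end{equation}
for $u\in[0,K]$ and $v\ge0$. Since $m_i(\lambda)>-1$, we have $(D-P_0)\psi>0$, so $\Lambda_1(P_0-D)<0$. Now $\mathcal N(u,v)-\mathcal N(u,v')=Z(v-v')$, where $-Z$ is essentially nonnegative and $-Z\le P_0-D$. Therefore
\begin{equation}\label{Z}
0\le Z^{-1}\le(D-P_0)^{-1}.
\end{equation}

For fixed $u$, Brouwer's theorem applied to $v\mapsto(D+\theta I_n-\M)^{-1}(b+uG(v))$ solves the second equation of \eqref{alg}. By \eqref{Z}, the solution $v(u,b)$ is unique, and it is nondecreasing and Lipschitz in $(u,b)$. So $u\mapsto(d_0+\delta+G_0(v(u,b)))u$ vanishes at $0$ and increases with slope at least $d_0+\delta$. Thus \eqref{alg} has a unique solution $(u,v)=\Sigma_\theta(a,b)$, and $\Sigma_\theta$ is Lipschitz uniformly in $\theta$.

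Define
\[
T(U,V)=\Sigma_\theta\big(d_0J_0*U+\delta K,\ (d_iJ_i*V_i)_{i=1}^n+\theta f\big).
\]
For $(U,V)\in\Gamma$, the second argument is at most $\mathcal N(u,e^{\lambda s}\psi)$ and at most $\mathcal N(u,q')$, for every $u\in[0,K]$. So $T\Gamma\subset\Gamma$ by \eqref{Z}, and $T$ is continuous by dominated convergence. Finally,
\[
|J_i*w(s+h)-J_i*w(s)|\le\|J_i(\cdot+h)-J_i\|_{L^1}\|w\|_\infty .
\]
This gives equicontinuity of $T\Gamma$. It also gives the common modulus, since every element of $\mathcal S_\theta$ is bounded by $\max\{K,N\}$ and satisfies $(U,V)=T(U,V)$.
\end{proof}

The next lemma is a quantitative form of the persistence--extinction dichotomy of \cite{Gir,CW}.

\begin{lemma}\label{growth}
There are $L,\eta,\theta_0>0$ such that, for $\theta\in[0,\theta_0]$, $(U,V)\in\mathcal S_\theta$ and $s\in\R$,
\[
\min\{z(s),z(s+L)\}\le\eta\quad\Longrightarrow\quad z(s+L)\ge2z(s).
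\]
\end{lemma}

\begin{proof}
Theorem \ref{T1}(a) with $P=\M-I_n$ gives $z(s+r)\le Ce^{M|r|}z(s)$, with constants that are uniform over all $\mathcal S_\theta$. Suppose that the lemma fails. Then there are $\theta_k\le1/k$ and translates $(U^k,V^k)$ of elements of $\mathcal S_{\theta_k}$ with
\[
\min\{z_k(0),z_k(k)\}\le e^{-3Mk}/k,\qquad z_k(k)<2z_k(0).
\]
Hence $z_k\le C/k$ on $[-2k,3k]$. By the common modulus of continuity, $V^k\to0$ uniformly there. By \eqref{green}, $U^k\to K$ uniformly on $[0,k+1]$. In view of \eqref{lin}, $\bar V^k$ satisfies \eqref{ineq} on $[0,k]$ with matrices converging to $P_0$. Lemmas \ref{slope} and \ref{speed} give $\liminf k^{-1}\log\big(z_k(k)/z_k(0)\big)\ge\lambda_->0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Necessity is Proposition \ref{nec}. For sufficiency, note that Lemma \ref{growth} implies $z(s+L)\ge\min\{2z(s),\eta\}$. If $V\not\equiv0$, then $z$ is positive and continuous, so
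\begin{equation}\label{pers}
z(s)\ge\eta\quad\text{for all large }s .
\end{equation}

For $\theta\in(0,\theta_0]$, take the solution given by Lemma \ref{fixed}. It has $z(-\infty)=0$, so by \eqref{pers} there is a first point at which $z=\eta/2$. Translate this point to $0$ and let $\theta\to0$. By equicontinuity, a subsequence converges locally uniformly. The forcing term tends to zero uniformly, so we may pass to the limit in the integrated equations. The limit $(U,V)\in\mathcal S_0$ satisfies $z(0)=\eta/2$ and $z\le\eta/2$ on $(-\infty,0]$.

Lemma \ref{growth} gives $z(s-L)\le z(s)/2$ for $s\le0$, so $z(-\infty)=0$. Then $V(-\infty)=0$ by uniform continuity, and $U(-\infty)=K$ by \eqref{green}. By \eqref{Ubd}, $u_0:=\inf U>0$. Concavity gives $Ug_{ij}(V_j)\ge u_0N^{-1}g_{ij}(N)V_j$. Thus $V$ solves \eqref{ineq} with the irreducible matrix $\M+u_0N^{-1}[g_{ij}(N)]$. Theorem \ref{T1}(c) gives $V_i\ge z/C$ for every $i$. Together with \eqref{pers}, this shows that $(U,V)$ is a traveling wave.
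\end{proof}

\section{Behavior at $-\infty$ and uniqueness}\label{S4}

In this section (C), (J) and (J1) hold, $\Lambda_1(\M)<0<\Lambda_1(P_0)$, $c\ge c^*$ and $c\ne0$. Put
\[
Q(\lambda)=H_{\lambda,c}+P_0,\qquad\kappa(\lambda)=\mu(\lambda)-c\lambda,\qquad\Delta(\lambda)=c\lambda+\delta-d_0m_0(\lambda),
\]
and write $\widehat w(\zeta)=\int_\R e^{-\zeta s}w(s)\,ds$. Let $\varphi(\lambda)$ and $\psi(\lambda)$ be the left and right Perron vectors of $Q(\lambda)$. The function $\kappa$ is real analytic and positive on $[0,\lambda_c)$, and it vanishes at $\lambda_c$. Let $\ell+1$ be the order of this zero.

For a common even kernel, \eqref{asy} below is \cite[Theorem 3(a)]{CW}. We follow the Laplace transform method of \cite{DK,CC} and the spectral projection of \cite{CW}, with a shift of contour in place of Ikehara's theorem.

\begin{lemma}\label{asym}
For every traveling wave there is an $a>0$ such that
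\begin{equation}\label{asy}
\lim_{s\to-\infty}\frac{V(s)}{|s|^\ell e^{\lambda_cs}}=a\,\psi(\lambda_c).
\end{equation}
Moreover, $K-U=O(e^{\alpha s})$ on $\R$ whenever $0<\alpha<\lambda_c$ and $\Delta(\alpha)>0$.
\end{lemma}

\begin{proof}
Let $0<\alpha<\lambda_c$. There is an $L>0$ with $z(s+L)\ge e^{\alpha L}z(s)$ for all sufficiently negative $s$. Otherwise we could choose counterexamples with $L=k$ and $s\le-2k$, contradicting \eqref{lin} and Lemma \ref{slope}. By \eqref{avg}, $V=O(e^{\alpha s})$. If $\Delta(\alpha)>0$, summing the series in \eqref{green} gives $\int e^{-\alpha y}\mathcal G(dy)=1/\Delta(\alpha)$. This proves the bound on $K-U$.

The remainder $\mathcal R=KBV-UG(V)$ satisfies
\[
0\le(K-U)BV\le\mathcal R,\qquad|\mathcal R|_1\le C(K-U+|V|_1)|V|_1 .
\]
It is not identically zero, because $U<K$ by \eqref{green}. Since $\Delta(0)>0$, we have $\mathcal R=O(e^{(\lambda_c+2\beta)s})$ for some $\beta\in(0,\lambda_c)$. So $\widehat{\mathcal R}$ is holomorphic for $0<\operatorname{Re}\zeta<\lambda_c+2\beta$, bounded on closed substrips, and square integrable on vertical lines. From \eqref{tw},
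\[
Q(\zeta)\widehat V(\zeta)=\widehat{\mathcal R}(\zeta),\qquad0<\operatorname{Re}\zeta<\lambda_c .
\]
As $c\neq0$, we have $Q(\zeta)^{-1}=O(1/|\operatorname{Im}\zeta|)$ for large $|\operatorname{Im}\zeta|$ in vertical strips.

We claim that $Q(\zeta)$ is invertible if $\operatorname{Re}\zeta=\lambda_c$ and $\operatorname{Im}\zeta\ne0$. Note that $\operatorname{Re}Q_{ii}(\zeta)\le Q_{ii}(\lambda_c)\le0$. If the first inequality is an equality, then $m_i(\zeta)$ is real and $\operatorname{Im}Q_{ii}(\zeta)=-c\operatorname{Im}\zeta\ne0$. In either case $|Q_{ii}(\zeta)|>-Q_{ii}(\lambda_c)$. If $Q(\zeta)x=0$ with $x\ne0$, the triangle inequality shows that $Q(\lambda_c)(|x_i|)_{i=1}^n$ is nonnegative and nonzero. This contradicts $\varphi(\lambda_c)^\top Q(\lambda_c)=0$ and proves the claim.

After decreasing $\beta$, the only pole of $Q^{-1}$ in $|\operatorname{Re}\zeta-\lambda_c|\le\beta$ is therefore $\lambda_c$. The inversion integral for $V$ on $\operatorname{Re}\zeta=\lambda_c-\beta$ converges absolutely, by the Cauchy--Schwarz inequality. Shifting it to $\operatorname{Re}\zeta=\lambda_c+\beta$ gives
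\[
V(s)=-\operatorname*{Res}_{\zeta=\lambda_c}\big[e^{\zeta s}Q(\zeta)^{-1}\widehat{\mathcal R}(\zeta)\big]+O(e^{(\lambda_c+\beta)s}).
\]
The Perron root is a simple eigenvalue. Hence near $\lambda_c$ the matrix $Q^{-1}$ equals $\psi\varphi^\top/(\kappa\,\varphi^\top\psi)$ plus a holomorphic term, where $\kappa,\varphi,\psi$ are continued analytically. The residue is thus $e^{\lambda_cs}$ times a polynomial in $s$ of degree at most $\ell$. Its coefficient of $s^\ell$ is a nonzero real multiple of $\big(\varphi(\lambda_c)^\top\widehat{\mathcal R}(\lambda_c)\big)\psi(\lambda_c)\ne0$. This proves \eqref{asy} with $a\neq0$, and $a>0$ because $V>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $(U,V)$ and $(U^\sharp,V^\sharp)$ be two waves with speed $c$. Translate one of them so that both have the same constant $a$ in \eqref{asy}. Put $\Phi(t)=t-1-\log t\ge0$ and
\[
x=\frac{U^\sharp}{U},\qquad y_i=\frac{V_i^\sharp}{V_i},\qquad\E_0=U\Phi(x),\qquad\E_i=V_i\Phi(y_i),\qquad\E=(\E_1,\dots,\E_n).
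\]
The ratios are bounded above and away from zero, and $y_i(-\infty)=1$. Hence $\E$ is bounded and $\E=o(|s|^\ell e^{\lambda_cs})$ as $s\to-\infty$. Consequently $\widehat\E(\lambda)=o\big((\lambda_c-\lambda)^{-\ell-1}\big)$, that is,
\begin{equation}\label{vanish}
\kappa(\lambda)\,\widehat\E(\lambda)\to0\quad\text{as }\lambda\uparrow\lambda_c .
\end{equation}
The function $\Delta$ is concave, $\Delta(0)=\delta$, and $\Delta(\lambda_c)\ge-\delta$ by \eqref{ucond}. So $\Delta\ge-\delta$ on $[0,\lambda_c]$ and $\Delta>0$ on $[0,\lambda_c/2)$. Both $\E_0$ and $\Phi(1/x)$ are at most $C(U-U^\sharp)^2$. By Lemma \ref{asym}, their transforms converge for $0<\lambda<\lambda_c$.

{\bf Step 1}. {\it Differential inequalities for the entropies.}

The function $e(\xi,\xi^\sharp)=\xi\,\Phi(\xi^\sharp/\xi)$ is convex and homogeneous of degree one. Its gradient is $(-\log t,\,1-1/t)$, where $t=\xi^\sharp/\xi$. For positive pairs $X$ and $Y$ we therefore have $\nabla e(X)\cdot Y\le e(Y)$, with equality if $Y=X$. We apply this to the convolution terms and to the off-diagonal terms of $\M$.

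Set $\rho_j=h_j(V_j^\sharp)/h_j(V_j)$, omitting the indices with $h_j\equiv0$. From \eqref{tw} we obtain
\begin{align*}
c\E_0'&\le\A_0\E_0-\delta\E_0-\delta K\Phi(1/x)-\sum_jUh_j(V_j)\big[(x-1)\rho_j-\log x\big],\\
c\E_i'&\le\A_i\E_i+(\M\E)_i+b_i\sum_jUh_j(V_j)\big[(1-1/y_i)x\rho_j-\log y_i\big].
\end{align*}
The second bracket minus the first equals $\Phi(\rho_j)-\Phi(x\rho_j/y_i)$, which is at most $\Phi(\rho_j)$. Since $h_j$ is concave and nondecreasing with $h_j(0)=0$, the number $\rho_j$ lies between $1$ and $y_j$. Hence
\[
Uh_j(V_j)\Phi(\rho_j)\le Kh_j'(0)\,\E_j .
\]
Fix $\lambda\in(0,\lambda_c)$, and let $\varphi=\varphi(\lambda)$ and $\varphi_0=\sum_ib_i\varphi_i$. Add the inequalities with weights $\varphi_0,\varphi_1,\dots,\varphi_n$. Since $B_{ij}=b_ih_j'(0)$, the result is
\begin{equation}\label{entropy}
\varphi_0\big(c\E_0'-\A_0\E_0+\delta\E_0+\delta K\Phi(1/x)\big)\le\varphi^\top\big(\A\E+P_0\E-c\E'\big).
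\end{equation}

{\bf Step 2}. {\it $U=U^\sharp$.}

Let $\Psi=K\Phi(1/x)-\E_0$. We claim that $\Psi>0$ wherever $x\ne1$. If $x<1$, this follows from $K\ge U$ and
\[
\Phi(1/x)-\Phi(x)=1/x-x+2\log x>0 .
\]
If $x>1$, it follows from $K\ge U^\sharp=xU$ and
\[
x\Phi(1/x)-\Phi(x)=(x+1)\log x-2(x-1)>0 .
\]
Multiply \eqref{entropy} by $e^{-\lambda s}$ and integrate over $\R$. The boundary terms vanish, and we get
\[
\varphi_0\Big(\big(\Delta(\lambda)+\delta\big)\widehat\E_0(\lambda)+\delta\,\widehat\Psi(\lambda)\Big)\le\kappa(\lambda)\,\varphi^\top\widehat\E(\lambda).
\]
Let $\lambda\uparrow\lambda_c$. The right-hand side tends to zero by \eqref{vanish}. On the left, $\varphi_0$ has a positive limit and $\Delta(\lambda)+\delta\ge0$. By Fatou's lemma $\Psi\equiv0$, so $x\equiv1$.

{\bf Step 3}. {\it $V=V^\sharp$.}

The first equation of \eqref{tw} now gives $G_0(V)=G_0(V^\sharp)$. By (R), $G_i=b_iG_0$, so $G(V)=G(V^\sharp)$. Thus $W=V-V^\sharp$ is a bounded solution of $cW'=\A W+\M W$. Lemma \ref{MP}, applied to $\pm W$, gives $W=0$.
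\end{proof}

\end{document}
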